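\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\Symb}{\mathrm{Symb}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\crs}{\mathrm{cr}}
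\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\Bp}{B_{\mathrm{dR}}^+}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Evil Eisenstein series and mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic $L$-function of an evil Eisenstein series is zero on half of weight space. On that half we compute its derivative along the eigencurve, in terms of a non-split mixed Tate motive. The factorization conjectured by Polo and Rivero turns out to be false. In level one, the values of the derivative at negative integers are given by $p$-adic multiple zeta values. We also compute the derivatives of the Hecke eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $p$-adic $L$-function of an evil Eisenstein series vanishes identically on half of weight space. In this paper we compute the function that takes its place there, its derivative along the eigencurve. We start by reviewing what is known and defining this derivative.

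Let $\psi$ and $\tau$ be primitive Dirichlet characters of conductors $Q$ and $R$, let $N=QR$, and let $p\nmid N$ be an odd prime. For $k\geq 0$ with $\psi\tau(-1)=(-1)^k$, let $f=E_{k+2,\psi,\tau}$ be the new Eisenstein series of weight $k+2$ with Hecke eigenvalues $\psi(\ell)+\tau(\ell)\ell^{k+1}$. If $k=0$, we assume that $N>1$ and that $\psi^{-1}\tau$ ramifies at every prime factor of $N$. In the language of \cite{BD}, $f$ is an arbitrary normal and decent Eisenstein series. It has an ordinary refinement $f_\alpha$ and an evil refinement $f_\beta$, whose $U_p$-eigenvalues are
\[ \alpha=\psi(p),\qquad \beta=\tau(p)p^{k+1}. \]

Let $\W$ be the space of continuous characters $\sigma$ of $\Z_p^*$. Put $\epsilon=\psi(-1)$, and let $\W_0$ be the half of $\W$ on which $\sigma(-1)=-\epsilon$. Bella\"iche and Dasgupta \cite{BD} proved that, up to a constant,
\[
L_p(f_\beta,\sigma)=\begin{cases}\sigma^{-1}(R)\log_p^{[k+1]}(\sigma)L_p(\psi,\sigma z)L_p(\tau,\sigma z^{-k})&\text{if }\sigma\notin\W_0,\\ 0&\text{if }\sigma\in\W_0.\end{cases}
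\]
Here the Kubota--Leopoldt functions are normalized as in \cite{BD}, and $\log_p^{[k+1]}(\sigma)=s(s-1)\cdots(s-k)$ with $s=\sigma'(1)$. The ordinary $p$-adic $L$-function lives on $\W_0$, where it equals
\begin{equation}\label{e:ord}
L_p(f_\alpha,\sigma)=\frac{G(\psi)}{2Q}\,\sigma^{-1}(Q)L_p(\psi,\sigma z)L_p(\tau,\sigma z^{-k}).
\end{equation}
By an \emph{interpolation character} of conductor $p^n$ we mean a point $\chi z^j$ of $\W_0$, with $\chi$ of finite order and conductor $p^n>1$, and $0\leq j\leq k$. At such a point,
\begin{equation}\label{e:ordint}
L_p(f_\alpha,\chi z^j)=\frac{p^{n(j+1)}\,j!}{\alpha^n(-2\pi i)^{j+1}G(\chi^{-1})}\,L(f,\chi^{-1},j+1).
\end{equation}

The form $f_\beta$ defines a smooth point $x$ of the cuspidal eigencurve. Let $u$ be a local parameter at $x$, and let $e$ be the ramification index of the weight map there. Bella\"iche \cite{B} constructed a two-variable $p$-adic $L$-function near $x$. We expand its restriction to $\W_0$ as
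\[ \bL(u,\sigma)=\sum_{i\geq 0}L_i(\sigma)u^i. \]
Since $L_0=0$, the function
\[ L_p'(f_\beta,\sigma):=L_1(\sigma)\qquad(\sigma\in\W_0) \]
is well defined up to a non-zero constant. Polo and Rivero \cite{PR} raised the problem of computing it. Assuming $e=1$, they conjectured that it is again $\log_p^{[k+1]}$ times two Kubota--Leopoldt functions and an elementary factor.

The answer involves an extension between the two characters attached to $f$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. We regard $\psi$ and $\tau$ as characters of $G$ by means of arithmetic Frobenius elements, with values in a sufficiently large finite extension $K$ of $\Q_p$. Up to isomorphism, there is a unique non-split extension
\[ 0\longrightarrow\tau(k+1)\longrightarrow M\longrightarrow\psi\longrightarrow 0 \]
of representations of $G$ that is crystalline at $p$. It is the realization of a motive which is mixed Tate over $\Q(\mu_N)$. Let $\eta_\alpha,\eta_\beta\in\Dcris(M^*)$ be Frobenius eigenvectors for $\alpha$ and $\beta$. They define two coordinates $\Log_\alpha$ and $\Log_\beta$ of Perrin-Riou's regulator, which send the cyclotomic Iwasawa cohomology $H^1_\Iw(M)$ to functions on $\W$ (see \S\ref{s:pr}). This cohomology has rank one, and
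\[ \LL_M(\sigma):=\frac{\Log_\beta(c)(\sigma)}{\Log_\alpha(c)(\sigma)} \]
is a meromorphic function on $\W_0$, independent of the non-torsion class $c$ used to define it on a given component.

\begin{theorem}\label{t:main}
There are non-zero constants $\Omega_1$ and $\Omega_2$ with the following properties.
\begin{itemize}
\item[(i)] If $\sigma$ is an interpolation character of conductor $p^n$, then $L_i(\sigma)=0$ for $i<e$, and
\[ L_e(\sigma)=\Omega_1\,(\alpha/\beta)^n\,L_p(f_\alpha,\sigma). \]
\item[(ii)] On the whole of $\W_0$,
\[ L_p'(f_\beta,\sigma)=\frac{\Omega_1}{\Omega_2}\,L_p(f_\alpha,\sigma)\,\LL_M(\sigma). \]
\end{itemize}
If $e=1$, then $\eta_\beta=\Omega_2\eta_\alpha\neq 0$ on the line $\Fil^0\Dcris(M)$.
\end{theorem}

\begin{remark}
It is conjectured that $e$ is always $1$. This amounts to the non-vanishing of a $p$-adic $L$-value, and it holds if $k=0$, if $N=1$ and $p$ is regular, and for all but finitely many $k$ when $\psi,\tau,p$ are fixed (see \cite{BC} and the introduction of \cite{BD}). For $f=E_4$ it holds for infinitely many $p$, by Bachmann's theorem on non-Wolstenholme primes \cite{Ba}. We do not prove this conjecture, and Theorem~\ref{t:main} does not depend on it.

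When $e=1$, part (i) shows that $L_p'(f_\beta,\sigma)$ is non-zero at infinitely many zeros of $\log_p^{[k+1]}$. So the factorization conjectured in \cite{PR} is false. Part (i) does not determine $L'_p(f_\beta,\sigma)$, because this function grows exactly as fast as $\log_p^{[k+1]}$.
\end{remark}

For the rest of the introduction, suppose that $e=1$, and scale $\bL$ and $\eta_\beta$ so that $\Omega_1=\Omega_2=1$. Let $\delta$ be a twist of a finite order character unramified at $p$ by a positive power of the cyclotomic character. A class $v\in H^1_f(\Q_p,M\otimes\delta)$ has a Bloch--Kato logarithm in $\Dcris(M)\otimes\Dcris(\delta)$, and we put
\[ \lambda(v)=\frac{\eta_\beta(\log v)}{\eta_\alpha(\log v)} \]
whenever the denominator is non-zero. We apply this to two kinds of global classes. For $a\geq 2$ with $z^{-a}\in\W_0$, the space $H^1(G,M(a))$ is a line; let $v_a$ be a generator. For a prime $\ell\nmid Np$, the Kummer class of $\ell$ has a unique lift $v_{[\ell]}$ with values in $M\otimes\psi^{-1}(1)$ that is unramified outside $Np\ell$. Let $w$ be the coordinate $z^k\langle z\rangle^w$ on the weight space near $z^k$.

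\begin{theorem}\label{t:values}
Suppose that $e=1$.
\begin{itemize}
\item[(i)] Put $E_\theta(a)=(1-p^{-a}\theta^{-1})/(1-p^{a-1}\theta)$. If $\lambda(v_a)$ is defined, then
\[ L_p'(f_\beta,z^{-a})=\frac{E_\beta(a)}{E_\alpha(a)}\,L_p(f_\alpha,z^{-a})\,\lambda(v_a). \]
\item[(ii)] For every prime $\ell\nmid Np$, the number $\lambda_\ell=\lambda(v_{[\ell]})$ is defined, and the derivative of $T_\ell$ along the eigencurve is
\[ \frac{dT_\ell}{dw}(x)=\Big(\psi(\ell)(1-\lambda_\ell)+\tau(\ell)\ell^{k+1}\lambda_\ell\Big)\log_p\ell. \]
\end{itemize}
\end{theorem}

In level one these invariants are familiar periods. Write $\zeta^\crs$ for Furusho's $p$-adic multiple zeta values \cite{F}, indexed so that $\zeta(a,b)=\sum_{0<m<m'}m^{-a}m'^{-b}$. In depth one, $\zeta^\crs(a)=(1-p^{-a})^{-1}L_p(a,\omega^{1-a})$ in the traditional notation. For odd $a,b\geq3$, there is a unique rational combination $Z_{a,b}$ of motivic multiple zeta values of weight $a+b$, taken modulo $\zeta(2)$, whose reduced coproduct is $\zeta(a)\otimes\zeta(b)$ in the conventions of \cite{Br}. Let $Z_{a,b}^\crs$ be its $p$-adic value.

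\begin{cor}\label{c:mzv}
Let $a,b\geq 3$ be odd, with $\zeta^\crs(a)\zeta^\crs(b)\neq0$, and let $f=E_{b+1}$ have level one. Then $e=1$ and
\[ L_p'(f_\beta,z^{-a})=\tfrac12(1-p^{a-1})(1-p^{-a-b})\,\zeta(1-a-b)\,\frac{Z^\crs_{a,b}}{\zeta^\crs(b)}. \]
In particular, for $f=E_4$ and $\zeta^\crs(3)\zeta^\crs(5)\neq 0$,
\begin{equation}\label{e:35}
L_p'(f_\beta,z^{-5})=-\frac{(1-p^4)(1-p^{-8})}{2400}\cdot\frac{\zeta^\crs(3,5)}{\zeta^\crs(3)}.
\end{equation}
For $f=E_4$ and $\zeta^\crs(3)\neq0$ one also has, in terms of Coleman's polylogarithm,
\begin{equation}\label{e:li4}
\frac{dT_2}{dw}(x)=\log_p2-\frac{8\,\Li_4(1/2)+\frac13(\log_p2)^4}{\zeta^\crs(3)}.
\end{equation}
\end{cor}

\begin{remark}
The motivic value $\zeta(3,5)$ is the first one that is not a polynomial in single zeta values. By (\ref{e:35}), its $p$-adic period occurs as a special value of a $p$-adic $L$-function for $\mathrm{GL}_2$. Note also that the identity $Z_{a,b}+Z_{b,a}=\zeta(a)\zeta(b)$ becomes a reciprocity law between the evil points of weights $a+1$ and $b+1$.
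\end{remark}

\begin{remark}
Here is a numerical check, which is not used in the proofs. For $p=3$, the right side of (\ref{e:li4}) is $24$ modulo $81$. The level one cusp forms of weights $16$ and $22$ have slope $3$ and $T_2$-eigenvalues $216$ and $-288$. The parabola through $(0,9)$, $(12,216)$ and $(18,-288)$ has derivative $339/4$ at $0$, which is also $24$ modulo $81$.
\end{remark}

\begin{remark}
For a cusp form, the ratio of the $p$-adic $L$-functions of the two refinements is the ratio of the two coordinates of the regulator of Kato's class \cite{K}. Theorem~\ref{t:main} says that this remains true for the mixed motive $M$, once the critical $L$-function is replaced by its derivative. It can be viewed as a critical slope counterpart of the relation, due to Sharifi and Fukaya--Kato \cite{Sh,FK}, between cyclotomic units and ordinary $L$-functions modulo the Eisenstein ideal.

The degeneration of Euler systems at evil points was introduced by Loeffler and Rivero \cite{LR}. On the complement of $\W_0$, Polo and Rivero \cite{PR} related Kato's class to cyclotomic units, using the formula of \cite{BD}. Secondary $L$-functions at critical cuspidal points are studied in \cite{B} and by Benois and B\"uy\"ukboduk \cite{BB}. Theorem~\ref{t:values}(ii) is an analog of the formulas of Darmon, Lauder and Rotger in weight one \cite{DLR}.
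\end{remark}

Let us describe the proof of Theorem~\ref{t:main}. The overconvergent symbol of $f_\beta$ of sign $-\epsilon$ is a boundary symbol, and it vanishes at every cusp whose denominator is divisible by $p$. The form $f_\beta$ vanishes at the same cusps. So the leading term of the classical part of the family of symbols is a partial modular symbol, which we can compare with the periods of $f_\beta$. This gives part (i), in Section~\ref{s:partial}.

In Section~\ref{s:galois} we study the Galois representation over the eigencurve. We show that its crystalline period, read modulo the Hodge filtration, vanishes to order exactly $e-1$ at $x$, with leading term the \emph{ordinary} period $\eta_\alpha$. In Section~\ref{s:iwasawa} we choose an Iwasawa class in the family which is non-torsion at $x$. Kato's theorem at the nearby cusp forms shows that its regulator divides $\bL$, up to a bounded factor. Both functions have critical growth, so the leading term of the quotient is bounded, and is therefore determined by interpolation. We never need to interpolate Kato's classes themselves. Section~\ref{s:periods} contains the proofs of Theorem~\ref{t:values} and Corollary~\ref{c:mzv}.

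\section{Partial modular symbols at the evil point}\label{s:partial}

\subsection{Notations}\label{s:not}

We follow the conventions of \cite{BD}, and fix an isomorphism $\C\simeq\overline\Q_p$. Let $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$. In weight $\kappa$, a matrix $s=\smat{a&b\\c&d}$ with $p\nmid a$ and $p\mid c$ acts on functions on $\Z_p$ by
\[ (s\cdot_\kappa P)(z)=\kappa(a-cz)\,P\Big(\frac{dz-b}{a-cz}\Big), \]
and on a modular symbol $\Phi$ by $\Phi_{|s}(D)(P)=\Phi(sD)(s\cdot_\kappa P)$. We write $\V_k$ for the dual of the space of polynomials of degree at most $k$, and $\rho$ for the restriction of a distribution to these polynomials. The sign of a symbol is its eigenvalue for $\smat{1&0\\0&-1}$.

We use two known results.

First, by \cite[Theorem 2.16 and \S4]{B}, the eigencurve is smooth at $x$, and there is a family $\Phi$ of overconvergent eigensymbols of sign $-\epsilon$ near $x$ whose specialization at each point generates the corresponding eigenspace. By definition,
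\[ \bL(u,\sigma)=\Phi(\{\infty\}-\{0\})(\sigma), \]
where $\sigma$ is extended by zero to $\Z_p$. We restrict $\Phi$ to a disc $U=\mathrm{Sp}\,A$ with $A=K\langle u\rangle$, which we shrink whenever convenient. The weight is then $\kappa(z)=z^k\langle z\rangle^w$ with $w\in u^eA^*$ and $\|w\|\leq1$. The eigenvalue $\bbeta\in A^*$ of $U_p$ has constant valuation $k+1$.

Second, by \cite[\S5.3]{BD}, the specialization $\Phi_0$ of $\Phi$ at $x$ is a boundary symbol. More precisely, there is a non-zero function $m$ on $\mathbb P^1(\Q)$, supported on $\Q\cap\Z_p$, such that
\begin{equation}\label{e:boundary}
\Phi_0(\{r\}-\{r'\})(P)=m(r)P^{(k+1)}(r)-m(r')P^{(k+1)}(r').
\end{equation}

Let $\mathcal Y$ be the set of points of $U$ whose weight is an integer greater than $2k+2$. Every disc around $x$ contains infinitely many of them. They have slope $k+1$, so they are non-critical refinements of classical cusp forms of level prime to $p$, with distinct Frobenius eigenvalues. These forms are new of level $N$, because the traces of inertia away from $p$ are constant on $U$ and $\psi\oplus\tau$ has conductor $N$.

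Iterating the relation $\Phi_{|U_p}=\bbeta\Phi$ gives, for $n\geq1$,
\begin{equation}\label{e:up}
\bL(u,\sigma)=\bbeta^{-n}\sum_{\substack{0<a<p^n\\ p\nmid a}}\Phi(\{\infty\}-\{a/p^n\})\big(\sigma(p^nz-a)\big).
\end{equation}
All the cusps in this formula belong to
\[ C:=\mathbb P^1(\Q)\setminus\Z_p. \]
This set is stable under $\Gamma$ and under the matrices defining the sign, $U_p$, and $T_\ell$ for $\ell\nmid Np$. As in \cite[\S2]{BD}, $\Symb_{\Gamma,C}$ denotes the space of partial modular symbols, which are defined only on divisors of degree zero supported on $C$.

\subsection{The partial symbol of $f_\beta$}

\begin{lemma}\label{l:classical}
The form $f_\beta$ vanishes at all cusps of $C$. The $f_\beta$-eigenspace of sign $-\epsilon$ in $\Symb_{\Gamma,C}(\V_k(\C))$ is a line, spanned by the part $\phi_f$ of sign $-\epsilon$ of the symbol
\[ \{r\}-\{r'\}\longmapsto\Big(P\mapsto\int_{r'}^rf_\beta(z)P(z)\,dz\Big). \]
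For an interpolation character $\chi z^j$ of conductor $p^n$,
\begin{equation}\label{e:birch}
\sum_{a\bmod p^n}\chi(-a)\,\phi_f(\{\infty\}-\{a/p^n\})\big((p^nz-a)^j\big)=\alpha^nL_p(f_\alpha,\chi z^j).
\end{equation}
\end{lemma}

\begin{proof}
For coprime integers $a,c$, let $\gamma(a,c)$ be the constant term of the translate of $f_\beta$ by a matrix of $\mathrm{SL}_2(\Z)$ with first column $(a,c)$. This function takes finitely many values. If $p\mid c$, the definition of $U_p$ gives
\[ \beta\,\gamma(a,c)=\frac1p\sum_{b=0}^{p-1}\gamma(a+bc,pc). \]
Since $\beta$ has complex absolute value greater than $1$, all these constant terms vanish. The integrals therefore converge and define a partial eigensymbol. Formula (\ref{e:birch}) is the usual expression of a twisted $L$-value by periods (cf.\ \cite[\S3.2]{BD}), combined with (\ref{e:ordint}). It shows that $\phi_f\neq0$.

The generalized $f$-eigenspace of $\Symb_\Gamma(\V_k)$ consists of boundary symbols of sign $\epsilon$ \cite[\S\S2.5--2.7]{BD}. The partial boundary symbols form a quotient of the full boundary symbols, and they are the kernel of $\Symb_{\Gamma,C}(\V_k)\to H^1(\Gamma,\V_k)$. Hence our eigenspace injects into the $f_\beta$-eigenspace of $H^1(\Gamma,\V_k)$, which is a line by the Eichler--Shimura isomorphism.
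\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}

For a polynomial $P$ of degree at most $k$ we have
\[ s\cdot_\kappa P=\langle a-cz\rangle^w\,(s\cdot_kP). \]
So if a distribution $\mu$ with coefficients in $A$ is divisible by $u^i$, then
\begin{equation}\label{e:defect}
\rho(\mu_{|s})\equiv\rho(\mu)_{|s}\pmod{u^{e+i}}.
\end{equation}
Taking $i=0$, we see that $\rho(\Phi)$ modulo $u^e$ is a classical full modular symbol with coefficients in $A/u^e$. It has sign $-\epsilon$ and lies in the generalized eigenspace of $f$, so it is zero.

By (\ref{e:boundary}), the restriction of $\Phi$ to $C$ is divisible by $u$. Applying (\ref{e:defect}) with $i=1$, we find that
\[ \phi:=u^{-e}\rho(\Phi)|_C\bmod u \]
is an element of $\Symb_{\Gamma,C}(\V_k)$ of sign $-\epsilon$ with the eigenvalues of $f_\beta$. By Lemma~\ref{l:classical}, $\phi=\Omega_1\phi_f$ for some constant $\Omega_1$.

We claim that $\Omega_1\neq0$. Choose $r\in\Q\cap\Z_p$ with $m(r)\neq0$, and an integer $h\neq0$ such that
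\[ \gamma=\begin{pmatrix}1+hr&-hr^2\\h&1-hr\end{pmatrix} \]
lies in $\Gamma$. This matrix fixes $r$. For $P=(z-r)^k$ one computes
\[ \gamma\cdot_\kappa P=(1-h(z-r))^wP. \]
The invariance of $\Phi$ under $\gamma$ gives $\Phi(\{\gamma^{-1}\infty\}-\{r\})(P)=\Phi(\{\infty\}-\{r\})(\gamma\cdot_\kappa P)$. Therefore, modulo $u^{e+1}$,
\begin{align*}
\Phi(\{\gamma^{-1}\infty\}-\{\infty\})(P)&=\Phi(\{\infty\}-\{r\})(\gamma\cdot_\kappa P-P)\\
&\equiv w\,\Phi_0(\{\infty\}-\{r\})\big((z-r)^k\log_p(1-h(z-r))\big)\\
&=w\,h\,(k+1)!\,m(r).
\end{align*}
Since $w$ vanishes to order exactly $e$, and $\gamma^{-1}\infty\in C$, this proves that $\phi\neq0$.

Finally, if $\sigma=\chi z^j$ has conductor $p^n$, then $\sigma(p^nz-a)=\chi(-a)(p^nz-a)^j$. Equations (\ref{e:up}) and (\ref{e:birch}) give
\begin{equation}\label{e:Lint}
\bL(u,\sigma)\equiv\Omega_1(\alpha/\beta)^nL_p(f_\alpha,\sigma)\,u^e\pmod{u^{e+1}},
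\end{equation}
which is part (i). \qed

\subsection{Growth}

Let $D$ be a component of $\W_0$. It is an open disc with coordinate $Y=\sigma(1+p)-1$. For $n\geq2$, let $\|\cdot\|_n$ be the supremum norm on the disc $|Y|\leq|\zeta_{p^{n-1}}-1|$. This norm is multiplicative.

\begin{lemma}\label{l:growth}
For each $i$, we have $\|L_i\|_n=O(p^{n(k+1)})$.
\end{lemma}

\begin{proof}
The divisors of degree zero form a finitely generated $\Z[\Gamma]$-module, and $\Gamma$ acts by isometries on $A\langle z\rangle$. So the distributions $\Phi(\{\infty\}-\{r\})$ are uniformly bounded on the unit ball of $A\langle z\rangle$. If $\sigma$ lies in the $n$th disc, then $\sigma(p^nz-a)$ is a power series in $z$ of norm $1$. Now apply (\ref{e:up}).
\end{proof}

\section{Galois representations near the evil point}\label{s:galois}

We write $\chi_p$ for the cyclotomic character, to which we give Hodge--Tate weight $1$, and $G_p$ for the Galois group of $\Q_p$. We shall often use Soul\'e's theorem \cite{So}: if $\nu$ is a Dirichlet character unramified outside a finite set $S\ni p$, and $j\geq2$, then $H^2(G_{\Q,S},\nu(j))=0$, while $H^1(G_{\Q,S},\nu(j))$ comes from $K$-theory and has dimension $1$ or $0$ according as $\nu(j)$ is odd or even. This gives the existence and uniqueness of $M$ for $k\geq1$, the crystalline condition being automatic. For $k=0$ they follow from Dirichlet's unit theorem and our assumption on $\psi^{-1}\tau$.

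\subsection{Two lattices}

The eigencurve carries a pseudocharacter $G\to A$ sending the arithmetic Frobenius at $\ell$ to $T_\ell$. It is odd and generically irreducible. So it is the trace of a representation $(r_{ij})$ over the fraction field of $A$ in which complex conjugation is diagonal, and the elements $r_{11}(g)$, $r_{22}(g)$ and $r_{12}(g)r_{21}(g')$ lie in $A$. We order the basis $e_1,e_2$ so that $r_{11}\equiv\tau\chi_p^{k+1}$ and $r_{22}\equiv\psi$ modulo $u$. Since $A$ is principal, we can scale it so that the $r_{12}(g)$ generate the unit ideal. Then all entries lie in $A$, and $r_{21}\equiv0\pmod u$. We obtain two continuous representations
\[ \bV=Ae_1\oplus Ae_2,\qquad \bV'=Ae_1\oplus Aue_2. \]
The fiber $\bV/u\bV$ is a non-split extension of $\psi$ by $\tau(k+1)$. By the density of $\mathcal Y$, the Sen weights of $\bV$ are $0$ and $k+1+w$.

Let $\Drig$ denote the $(\varphi,\Gamma_p)$-module over the Robba ring, where $\Gamma_p=\mathrm{Gal}(\Q(\mu_{p^\infty})/\Q)$. At each $y\in\mathcal Y$, the space $\Drig(\bV_y^*)^{\Gamma_p=1,\,\varphi=\bbeta(y)}$ is a line that generates a saturated submodule. By the theorem of Kedlaya, Pottharst and Xiao \cite[Theorem 6.3.9]{KPX}, which refines that of Kisin \cite{Ki}, such lines interpolate over a smooth curve. Thus there is an element
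\[ \eta\in\Drig(\bV^*)^{\Gamma_p=1,\ \varphi=\bbeta} \]
whose specialization at every point of $U$ is non-zero. Over an Artinian quotient $B$ of $A$, it is a crystalline period, and in particular a $G_p$-invariant element of $\Bp\otimes_{\Q_p}(\bV^*\otimes B)$ \cite{Be1}.

The dual of $\bV/u\bV$ now has two crystalline periods with distinct eigenvalues: $\eta(x)$, and the period $\eta_\alpha$ of its subrepresentation $\psi^{-1}$. It is therefore crystalline, and $\bV/u\bV=M$. We scale $\eta$ so that $\eta(x)=\eta_\beta$. Since $\alpha\neq\beta$, the restriction of $\eta_\beta$ to $\tau(k+1)$ is non-zero. As $\tau(k+1)$ is the image of $\bV'$ in $M$, the restriction of $\eta$ to $\bV'$ is non-zero modulo $u$.

The next lemma goes back to Bella\"iche and Chenevier \cite{BC}; the two lattices are also used in \cite{LR,PR}. We recall the argument.

\begin{lemma}\label{l:nondr}
The representation $M'=\bV'/u\bV'$ is not de Rham at $p$.
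\end{lemma}

\begin{proof}
Suppose that $r_{21}\equiv0\pmod{u^2}$. Then $r_{11}$ and $r_{22}$ are characters modulo $u^2$, necessarily of the form
\[ r_{11}=\tau\chi_p^{k+1}(1+s_1u\log\chi_p),\qquad r_{22}=\psi\,(1+s_2u\log\chi_p). \]
Comparing Sen weights gives $s_2=0$ and $w\equiv s_1u$. The restriction of $\eta$ to $r_{11}$ is non-zero modulo $u$, so $r_{11}$ is crystalline. Hence $s_1=0$, and then $\bbeta\equiv\beta\pmod{u^2}$. So the weight and all the Hecke operators are constant modulo $u^2$. This is impossible, because they generate the local ring of the eigencurve.

Thus $M'$ defines a non-zero class in $H^1(G,\psi\tau^{-1}(-k-1))$. The local cohomology of this character vanishes at the primes dividing $N$. By Poitou--Tate duality and the vanishing of $H^2(G,\psi^{-1}\tau(k+2))$, the class is non-zero at $p$. Finally, a character of $G_p$ of negative weight has $H^1_g=0$.
\end{proof}

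\subsection{The leading term of the crystalline period}

The following result is the counterpart of (\ref{e:Lint}) on the Galois side. A similar passage from one Frobenius eigenvector to the other appears at critical cuspidal points in \cite{BB}. Multiplication by $u^{e-1}$ identifies $M^*$ with a submodule of $\bV^*/u^e\bV^*$. Let $t$ be Fontaine's generator of the maximal ideal of $\Bp$.

\begin{prop}\label{p:period}
There is $\Omega_2\in K^*$ such that
\[ \eta=\Omega_2\,u^{e-1}\eta_\alpha\quad\text{in }\ (\Bp/t^{k+1})\otimes_{\Q_p}\bV^*/u^e\bV^*. \]
In particular, $e=1$ if and only if $\eta_\beta$ is non-zero on $\Fil^0\Dcris(M)$, and in that case $\eta_\beta=\Omega_2\eta_\alpha$ on this line.
\end{prop}

\begin{proof}
Let $B=A/u^{e+1}$, $W=\bV^*\otimes B$ and $W'=\bV'^*\otimes B$. By Sen theory, $\C_p\otimes W$ is the sum of two free $\C_p\otimes B$-modules of rank one, on which $G_p$ acts through $1$ and $\chi_p^{-k-1}\exp(-w\log\chi_p)$. The same holds for $W'$. By Tate's theorem, the $G_p$-cohomology of $\C_p(i)\otimes W$ vanishes unless $i=0$ or $i=k+1$. It follows that
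\[ H(W):=\big((\Bp/t^{k+1})\otimes W\big)^{G_p}\simeq(\C_p\otimes W)^{G_p} \]
is free of rank one over $B$. For $i=k+1$, the groups $H^0$ and $H^1$ are the kernel $uB$ and the cokernel $B/wB$ of multiplication by $w$ on $B$. These descriptions apply to $W'$ as well, and they are compatible with the maps to the fiber at $u=0$.

For $W'$ we obtain an exact sequence
\[ 0\longrightarrow uB\longrightarrow\big((\Bp/t^{k+2})\otimes W'\big)^{G_p}\longrightarrow H(W')\stackrel{\partial}{\longrightarrow}B/wB. \]
If $\partial$ were zero modulo $u$, then $M'^*$ would have two independent de Rham periods. So $\partial$ is surjective by Lemma~\ref{l:nondr}, and its kernel is $u^eH(W')$. The image of $\eta$ in $H(W')$ lies in this kernel. If that image were zero, then $\eta$ would come from $uB$, and its specialization on $M'$ would be divisible by $t^{k+2}$. That specialization would then be zero, which it is not. Hence the image of $\eta$ generates $u^eH(W')$.

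The cokernel of $W\to W'$ is $\psi^{-1}$, which has weight $0$. So $H(W)\to H(W')$ sends a generator to $u$ times a generator. Therefore the image of $\eta$ in $H(W)$ is $u^{e-1}$ times a generator. Modulo $u$, a generator of $H(W)$ spans the line $H(M^*)$, which is also spanned by $\eta_\alpha$. This proves the formula. The last assertion follows because $\Fil^{k+1}\Dcris(M^*)$ is the annihilator of $\Fil^0\Dcris(M)$.
\end{proof}

\section{Iwasawa cohomology: proof of the main theorem}\label{s:iwasawa}

We fix a component $D$ of $\W_0$. Let $\Lambda=\OO_K[[Y]]$ be the corresponding factor of $\OO_K[[\Gamma_p]]$, so that $\Lambda[1/p]$ is the ring of bounded functions on $D$. We write $H^i_\Iw(V)$ for the $\Lambda$-component of the cyclotomic Iwasawa cohomology of a representation $V$ of $G$. At $\sigma\in D$ it specializes to $H^i(G,V\otimes\sigma^{-1})$.

\subsection{Perrin-Riou's maps}\label{s:pr}

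Let $\RR$ be the Robba ring in the variable $X$, let $\RR^+$ be its subring of power series, and let $\Psi$ be the usual left inverse of $\varphi$. By a theorem of Fontaine, the localization at $p$ of a class $c\in H^1_\Iw(V)$ defines an element of $\Drig(V)^{\Psi=1}$. This holds in affinoid families, compatibly with specialization \cite[Corollary 4.4.11]{KPX}.

Let $\eta_\theta\in\Drig(V^*)^{\Gamma_p=1,\,\varphi=\theta}$. Then $F=\langle\eta_\theta,c\rangle\in\RR$ satisfies $\Psi F=\theta^{-1}F$. The quotient $\RR/\RR^+$ is the space of locally analytic functions on $\Z_p$, where $\Psi$ acts by $P(z)\mapsto P(pz)$. So $F\in\RR^+$ if $\theta$ has positive valuation. In that case $F=\int(1+X)^z\,d\mu$ for a distribution $\mu$ on $\Z_p$, and we set
\[ \Log_\theta(c)(\sigma)=\int_{\Z_p^*}\sigma\,d\mu. \]
This defines a $\Lambda$-linear map $\Log_\theta\colon H^1_\Iw(V)\to\OO(D)$. It is the $\eta_\theta$-coordinate of Perrin-Riou's regulator \cite{Be2}.

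For $V=M$ and $\theta=\alpha$, the series $F$ depends only on the image of $c$ in $H^1_\Iw(\psi)$. It has bounded coefficients and at most a simple pole at $X=0$. The pole is removed by multiplying $c$ by an element of $\Lambda$ whose only possible zero is $z^{-1}$. Thus $\Log_\alpha$ is defined with values in $\mathrm{Frac}\,\Lambda$. It is Coleman's map, which sends the cyclotomic units in $H^1_\Iw(\psi)$ to a non-zero Kubota--Leopoldt function.

For $\sigma\in D$, the character $\psi\sigma^{-1}$ is odd and $\tau(k+1)\sigma^{-1}$ is even. By Soul\'e's theorem, $H^1_\Iw(\psi)$ has rank one, and all other Iwasawa cohomology groups of these two characters are torsion. Consequently
\begin{equation}\label{e:rank}
H^i_\Iw(M)\ \text{has rank $1$ for $i=1$ and is torsion for $i\neq1$},
\end{equation}
and $\Log_\alpha(c)\neq0$ for every non-torsion class $c$. This justifies the definition of $\LL_M$.

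Our only input on cusp forms is Kato's explicit reciprocity law.

\begin{theorem}[Kato {\cite[Theorem 16.6]{K}}; see also \cite{Co}]\label{t:kato}
For $y\in\mathcal Y$, the restriction to $D$ of the $p$-adic $L$-function of the refined newform attached to $y$ lies in the image of $\Log_{\bbeta(y)}$ on $H^1_\Iw(\bV_y)$.
\end{theorem}

\subsection{A class in the family}

After shrinking $U$, we may assume that $\bV$ has a $G$-stable free $\OO_K\langle u\rangle$-lattice. Let $\mathbf A=\OO_K\langle u\rangle[[Y]]$.

\begin{prop}\label{p:class}
There are a class $\bc\in H^1_\Iw(\bV)$ and an element $g\in\mathbf A$ not divisible by $u$ with the following properties. Write $c=\bc(x)$ and $\bG=\Log_{\bbeta}(\bc)\in\OO(U\times D)$.
\begin{itemize}
\item[(i)] The function $\Log_\alpha(c)$ is bounded and non-zero.
\item[(ii)] For every $y\in\mathcal Y$, the function $\bG(y,\cdot)$ divides $g(y,\cdot)\bL(y,\cdot)$ among analytic functions on $D$.
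\item[(iii)] If $\sigma\in D$ is an interpolation character of sufficiently large conductor $p^n$, then
\[ \bG(u,\sigma)\equiv\Omega_2(\alpha/\beta)^n\,\Log_\alpha(c)(\sigma)\,u^{e-1}\pmod{u^e}. \]
\end{itemize}
\end{prop}

\begin{proof}
The Iwasawa cohomology of the lattice is computed by a bounded complex $P^\bullet$ of finite projective $\mathbf A$-modules, compatibly with specialization \cite[\S1]{Po}. By (\ref{e:rank}), the localization of $P^\bullet$ at the prime ideal $(u)$ is homotopy equivalent to a free module of rank one in degree $1$. Clearing denominators, we find $g\notin(u)$ and maps of complexes
\[ P^\bullet\stackrel{l}{\longrightarrow}\mathbf A[-1]\stackrel{\bc}{\longrightarrow}P^\bullet \]
whose composite is homotopic to multiplication by $g$. So for every $y\in U$ and $c'\in H^1_\Iw(\bV_y)$,
\begin{equation}\label{e:prop}
g(y,\cdot)\,c'=l_y(c')\,\bc(y),
\end{equation}
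where $l_y(c')$ is a bounded function on $D$.

Taking $y=x$ shows that $c$ is not torsion. After multiplying $\bc$ and $g$ by an element of $\Lambda$, we may assume that $F_\alpha=\langle\eta_\alpha,c\rangle$ has no pole. This gives (i). For (ii), apply $\Log_{\bbeta(y)}$ to (\ref{e:prop}), with $c'$ the class provided by Theorem~\ref{t:kato}.

For (iii), work modulo $u^e$, and put $F=\langle\eta,\bc\rangle$. For large $n$ we have Berger's localization map $\iota_n=\varphi^{-n}$, with values in $\Bp\otimes\bV/u^e\bV$ \cite{Be1}. It satisfies $\iota_n\eta=\bbeta^{-n}\eta$ and $\iota_n\eta_\alpha=\alpha^{-n}\eta_\alpha$. By Proposition~\ref{p:period}, modulo $t^{k+1}$,
\[ \iota_nF=\bbeta^{-n}\langle\eta,\iota_n\bc\rangle\equiv\Omega_2u^{e-1}\beta^{-n}\langle\eta_\alpha,\iota_nc\rangle=\Omega_2u^{e-1}(\alpha/\beta)^n\iota_nF_\alpha. \]
Now $\iota_n$ sends $\int(1+X)^zd\mu$ to $\int\zeta_{p^n}^z\exp(tz/p^n)\,d\mu$. If $\chi$ has conductor $p^n$, Gauss sums express $\int\chi(z)z^jd\mu$ as a fixed linear function of the coefficient of $t^j$ in this series. Applying this for $j\leq k$ gives (iii).
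\end{proof}

\begin{lemma}\label{l:div}
We have $g\bL=\bH\bG$ for some $\bH\in\OO(D)((u))$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:class}, $\bG\neq0$. So $g\bL/\bG$ is a Laurent series in $u$ whose coefficients are meromorphic on $D$. We must show that they have no pole at a given point $\sigma_0$.

On a small bidisc around $(x,\sigma_0)$, Weierstrass preparation writes $\bG$ as the product of a unit, a power of $u$, and a distinguished polynomial $P$ in $Y-Y(\sigma_0)$. Let $P_1$ be the remainder of the division of $g\bL$ by $P$. For every $y\in\mathcal Y$ close to $x$, Proposition~\ref{p:class}(ii) shows that $P(y,\cdot)$ divides $P_1(y,\cdot)$. Comparing degrees gives $P_1(y,\cdot)=0$. There are infinitely many such $y$, so $P_1=0$.
\end{proof}

\subsection{End of the proof}

Write $g=g_0+g_1u+\cdots$ and $\bG=\sum G_iu^i$. Let $G_d$ be the first non-zero coefficient of $\bG$. By Proposition~\ref{p:class}, $d\leq e-1$. We claim that
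\begin{equation}\label{e:lower}
\|G_d\|_n\gg p^{n(k+1)}.
\end{equation}
Suppose first that $d=e-1$. A non-zero bounded function is bounded away from zero near the boundary of $D$. So the claim follows by evaluating Proposition~\ref{p:class}(iii) at a finite order character of conductor $p^n$. If $d<e-1$, then $G_d$ vanishes at all but finitely many of the zeros of $\log_p^{[k+1]}$, which are simple. So a non-zero polynomial multiple of $G_d$ is divisible by $\log_p^{[k+1]}$, and the claim follows from $\|\log_p^{[k+1]}\|_n\gg p^{n(k+1)}$.

By (\ref{e:Lint}), $\bL\neq0$ on $D$. Let $H_qu^q$ be the leading term of $\bH$. Comparing leading terms in Lemma~\ref{l:div} gives $g_0L_{q+d}=H_qG_d$. Lemma~\ref{l:growth} and (\ref{e:lower}) now show that $H_q$ is bounded.

The four functions $g_0$, $H_q$, $\Log_\alpha(c)$ and $L_p(f_\alpha,\cdot)$ are thus non-zero elements of $\mathrm{Frac}\,\Lambda$. Each has finitely many zeros and poles. Let $\chi\in D$ be a finite order character of large conductor, and evaluate $g\bL=\bH\bG$ at $\chi$. By (\ref{e:Lint}) and Proposition~\ref{p:class}(iii), equality of the leading terms in $u$ gives $q=1$ and
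\[ \Omega_1\,g_0(\chi)L_p(f_\alpha,\chi)=\Omega_2\,H_1(\chi)\,\Log_\alpha(c)(\chi). \]
As this holds for infinitely many $\chi$, it is an identity in $\mathrm{Frac}\,\Lambda$.

Finally, take the coefficient of $u$ in $g\bL=\bH\bG$. Since $L_0=0$ and $G_0=\Log_\beta(c)$, we get
\[ L_1=\frac{H_1}{g_0}\,\Log_\beta(c)=\frac{\Omega_1}{\Omega_2}\,L_p(f_\alpha,\cdot)\,\frac{\Log_\beta(c)}{\Log_\alpha(c)}. \]
The constants $\Omega_1$ and $\Omega_2$ do not depend on $D$, so this proves Theorem~\ref{t:main}(ii). The last assertion of the theorem is contained in Proposition~\ref{p:period}. \qed

\section{Special values and periods}\label{s:periods}

In \S\S\ref{s:neg}--\ref{s:hecke} we assume that $e=1$ and $\Omega_1=\Omega_2=1$.

\subsection{Proof of Theorem~\ref{t:values}(i)}\label{s:neg}

By Soul\'e's theorem, $H^1(G,M(a))$ is a line and $H^2(G,M(a))=0$. Hence $v_a$ is the specialization at $z^{-a}$ of a class $c\in H^1_\Iw(M)$. Since $a\neq1$, we may assume that $\langle\eta_\alpha,c\rangle$ has no pole. Perrin-Riou's interpolation formula \cite[Theorem II.3]{Be2} states that
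\[ \Log_\theta(c)(z^{-a})=c_a\,E_\theta(a)\,\eta_\theta(\log v_a)\qquad(\theta=\alpha,\beta), \]
where $c_a$ is a non-zero constant independent of $\theta$. So
\[ \LL_M(z^{-a})=\frac{E_\beta(a)}{E_\alpha(a)}\,\lambda(v_a), \]
and the result follows from Theorem~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:values}(ii)}\label{s:hecke}

The character $\psi^{-1}\tau(k+2)$ is even, so its global $H^1$ and $H^2$ vanish. This gives the existence and uniqueness of $v=v_{[\ell]}$. The local $H^1$ of this character vanishes away from $p$, and equals $H^1_f$ at $p$. Since $\ell$ is a unit at the primes dividing $Np$, it follows that $v$ is trivial at the primes dividing $N$ and lies in $H^1_f$ at $p$. Moreover $\eta_\alpha(\log v)$ is a non-zero multiple of $\log_p\ell$, so $\lambda_\ell$ is defined.

We embed $M\otimes\psi^{-1}=\mathrm{Hom}(\psi,M)$ in $\End(M)$, and pair $v$ with an arbitrary class $\xi\in H^1(G,\End(M))$ by means of the trace. Such a class is a first order deformation of $M$. Let $\delta(\xi)$ be the logarithmic derivative, along this deformation, of the eigenvalue of Frobenius at $\ell$ that lifts $\psi(\ell)$. The local pairing at $\ell$ is $\pm\delta(\xi)$.

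By \cite[Chapter II, 1.2.3 and 1.4.1]{K2}, the image of $\xi$ in $H^1(G_p,\Bp\otimes\End(M))$ is $\nu(\xi)\log\chi_p$ for a unique filtered endomorphism $\nu(\xi)$ of $\Dcris(M)$, and $\xi\mapsto\nu(\xi)$ is dual to the Bloch--Kato exponential. So the local pairing at $p$ is a fixed non-zero multiple of $\eta_\alpha(\nu(\xi)\log v)$. Global reciprocity gives
\[ \delta(\xi)=c'\,\eta_\alpha(\nu(\xi)\log v), \]
with $c'$ independent of $\xi$. For the scalar class $\xi=\log\chi_p$ we have $\delta(\xi)=\log_p\ell$ and $\nu(\xi)=1$. This determines $c'$, and we obtain
\begin{equation}\label{e:recip}
\delta(\xi)=\frac{\eta_\alpha(\nu(\xi)\log v)}{\eta_\alpha(\log v)}\,\log_p\ell.
\end{equation}

Now let $\xi$ be the class of $\bV/w^2\bV$, and put $\nu=\nu(\xi)$. After tensoring with $\Bp$, this deformation is the twist of the constant deformation by $1+w\nu\log\chi_p$. Its Sen weights are $0$ and $k+1+w$. So $\nu$ acts as $0$ on $\Fil^0\Dcris(M)$ and as $1$ on the quotient. Since $\eta_\beta$ lifts to the invariant linear form $\eta$, the cocycle $(\eta_\beta\circ\nu)\log\chi_p$ is a coboundary, and hence $\eta_\beta\circ\nu=0$.

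Thus $\nu$ is the projector onto $\ker\eta_\beta$ with kernel $\Fil^0$. As $\eta_\alpha$ and $\eta_\beta$ agree on $\Fil^0$, we get
\[ \eta_\alpha\circ\nu=\eta_\alpha-\eta_\beta. \]
By (\ref{e:recip}), $\delta(\xi)=(1-\lambda_\ell)\log_p\ell$. The product of the two eigenvalues of Frobenius at $\ell$ is $\psi\tau(\ell)\ell^{k+1}\langle\ell\rangle^w$. So the second eigenvalue has logarithmic derivative $\lambda_\ell\log_p\ell$. Their sum is $T_\ell$, and the formula follows. \qed

\subsection{Proof of Corollary~\ref{c:mzv}}

Let $\mathcal U$ be the unipotent radical of the de Rham Galois group of the category of mixed Tate motives over $\Z$, or over $\Z[1/2]$ \cite{DG}. The de Rham realization of such a motive is graded by its Hodge and weight filtrations. After tensoring with $\Q_p$, it is also graded by the eigenspaces of the crystalline Frobenius. A unique element of $\mathcal U(\Q_p)$ carries the first grading to the second. Evaluation at this element is the $p$-adic period map $Z\mapsto Z^\crs$ on $\OO(\mathcal U)$. It sends motivic multiple zeta values and polylogarithms to those of Furusho and Coleman; see \cite{CU,DW,Ya}. Over $\Z$, the ring $\OO(\mathcal U)$ is spanned by motivic multiple zeta values \cite{Br}.

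In these categories $\mathrm{Ext}^2$ vanishes, and $\mathrm{Ext}^1(\Q,\Q(a+b))=0$ because $a+b$ is even. So there is a unique motive with graded pieces $\Q(a+b)$, $\Q(a)$, $\Q$ on which $\mathcal U$ acts by a matrix
\[ \begin{pmatrix}1&\zeta(b)&*\\0&1&\zeta(a)\\0&0&1\end{pmatrix}. \]
The corner entry has reduced coproduct $\zeta(b)\otimes\zeta(a)$, so it is $Z_{b,a}$. The inverse matrix has entries $-\zeta(b)$, $-\zeta(a)$, and $\zeta(a)\zeta(b)-Z_{b,a}=Z_{a,b}$ in the corner. By Soul\'e's theorem, the $p$-adic realization of this motive is the extension $v_a$ of $\Q_p$ by $M(a)$.

Let $e_1,e_2,e_3$ be the resulting Frobenius eigenbasis. The inverse matrix expresses the Hodge basis in terms of it. So the Hodge line of $\Dcris(M(a))$ is spanned by $e_2-\zeta^\crs(b)e_1$, and
\[ \log v_a=\pm\big(Z_{a,b}^\crs\,e_1-\zeta^\crs(a)\,e_2\big). \]
Since $\zeta^\crs(b)\neq0$, Proposition~\ref{p:period} gives $e=1$. With our normalization, we may take $\eta_\alpha(e_2)=1$ and $\eta_\beta(e_1)=-1/\zeta^\crs(b)$. Hence
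\begin{equation}\label{e:lambda}
\lambda(v_a)=\frac{Z^\crs_{a,b}}{\zeta^\crs(a)\zeta^\crs(b)}.
\end{equation}
On the other hand, (\ref{e:ord}) gives
\[ L_p(f_\alpha,z^{-a})=\tfrac12(1-p^{-a})\zeta^\crs(a)\,(1-p^{a+b-1})\zeta(1-a-b). \]
Substituting in Theorem~\ref{t:values}(i), with $\alpha=1$ and $\beta=p^b$, proves the general formula. The reduced coproduct of $\zeta(3,5)$ is $-5\,\zeta(5)\otimes\zeta(3)$ \cite{Br2}. So $Z_{5,3}=-\frac15\zeta(3,5)$, and (\ref{e:35}) follows from $\zeta(-7)=1/240$.

The computation leading to (\ref{e:lambda}) applies to $v_{[2]}$ over $\Z[1/2]$, with $b=3$ and with $l=\log2$ in place of $\zeta(a)$. It gives $\lambda_2\log_p2=Z^\crs/\zeta^\crs(3)$, where $Z$ is the element of weight $4$ with reduced coproduct $l\otimes\zeta(3)$. Modulo $\zeta(2)$ one has
\[ \Li_1(\tfrac12)=l,\qquad\Li_2(\tfrac12)=-\tfrac12l^2,\qquad\Li_3(\tfrac12)=\tfrac78\zeta(3)+\tfrac16l^3, \]
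and $\Li_4(\frac12)$ has reduced coproduct $\sum_{i=1}^3\frac{(-l)^i}{i!}\otimes\Li_{4-i}(\frac12)$. As in \cite{DW}, it follows that
\[ Z=-\tfrac87\big(\Li_4(\tfrac12)+\tfrac1{24}l^4\big). \]
Theorem~\ref{t:values}(ii) reads $dT_2/dw=(1+7\lambda_2)\log_p2$, and this is (\ref{e:li4}). \qed

\end{document}
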